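# A short proof of the classification of genus one nearly fibered knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Baldwin and Sivek's classification of the genus one knots whose knot Floer homology has dimension two in the top Alexander grading. Such a knot is determined by one of two Seifert surface complements and a matrix in $SL_2(\mathbb Z)$. We find the possible matrices by comparing two Heegaard tori of a lens space. The sporadic knot $15n_{43522}$ comes from the congruence $2(-2-3)\equiv 1 \pmod{11}$.

## 1. Introduction

A genus one knot with $\dim\widehat{HFK}(K,1;\mathbb Q)=1$ is fibered [Gh], so it is a trefoil or the figure eight knot. The next case is the following theorem.

**Theorem** (Baldwin–Sivek [BS]). *Let $K\subset S^3$ be a genus one knot with $\dim\widehat{HFK}(K,1;\mathbb Q)=2$. Then $K$ or its mirror is one of*
$$5_2,\qquad 15n_{43522},\qquad \mathrm{Wh}^{\pm}(T_{2,3},2),\qquad P(-3,3,2n+1)\quad(n\in\mathbb Z).$$

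Here $\mathrm{Wh}^\pm(T_{2,3},2)$ are the two 2-twisted Whitehead doubles of the right-handed trefoil.

**Previous work.** The proof in [BS], the only one we know of, has two parts. The first shows that there are two possible Seifert surface complements. Li and Ye [LY] extended this part to all genera, and Cavallo and Matkovič [CM] adapted it to links.

The second, much longer part finds the gluings that give knots in $S^3$. It takes the quotient by an involution and classifies the 3-braids that close up each of two tangles to an unknot. This uses theorems of Birman–Menasco and Murasugi on braids, several theorems on involutions of 3-manifolds, and a long case analysis. The knots are then recovered from branched covers of diagrams.

**What is new.** Sections 3–5 replace the second part. They use no quotients, branched covers, tangles or braids, and no sequences of diagram moves. There are two main points.

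1. By the knot complement theorem, only the action of the gluing map on homology matters.
2. This matrix can be read off from the homology classes of the Heegaard cores of one lens space. The case analysis then reduces to the inequality $(m-1)(n-1)\le 2$.

The only substantial theorem we use that [BS] does not is the uniqueness of Heegaard tori in lens spaces.

Section 2 is a shortened proof of the first part, following the strategy of [BS] and [LY]. The idea of applying the cyclic surgery theorem to a half-integral surgery is also from [BS]. The Heegaard splitting in Section 4 is Berge's construction [Be], and the twisting in Section 5 is due to Stallings [St].

We assume no lemma of [BS] or [LY]. As in [BS], a machine calculation is used to match one knot with its name in the tables. It appears only at the end of Section 5.

### Tools

Knots are unoriented, and homeomorphisms of 3-manifolds may reverse orientation. We use four classical theorems.

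* **(T1)** A minimal genus Seifert surface of a nontrivial knot $K$ caps off to an incompressible surface in $S^3_0(K)$ [Ga2, Cor. 8.2].
* **(T2)** Nontrivial surgery on a nontrivial knot never gives $S^3$. Hence knots with homeomorphic exteriors agree up to mirroring [GL].
* **(T3)** Suppose that a non-integral surgery, of slope $a/b$, on a nontrivial knot gives a lens space. Then, up to mirroring, the knot is a torus knot $T_{m,n}$ with $2\le m<n$ [CGLS]. Moreover $|a|=|b|mn\pm1$, and the Seifert fibration of the exterior extends to the lens space with no new exceptional fiber [Mo].
* **(T4)** A lens space has a unique Heegaard torus up to isotopy [Bo, Thm. 1].

For a balanced sutured manifold $Y$, put $r(Y)=\dim SFH(Y;\mathbb Q)$. This number is multiplicative under disjoint union. A *product annulus* is a properly embedded annulus with one boundary curve in each of $R_+$ and $R_-$. It is *essential* if it is incompressible and not parallel to a suture annulus.

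Suppose that $Y$ lies in $S^3$ and has connected boundary. Then $Y$ is irreducible and $H_2(Y)=0$, so the following results of Juhász apply.

* **(F1)** $r(Y)>0$ if and only if $Y$ is taut, and $r(Y)=1$ if and only if $Y$ is a product [J1, §9], [J2, Thms. 1.4 and 9.7], [J4].
* **(F2)** Cutting $Y$ along a product annulus preserves $r$, provided that a boundary curve of the annulus is nonzero in $H_1(R_+\sqcup R_-)$ [J2, Lemma 8.9].
* **(F3)** If $r(Y)=2$ and $\partial Y$ has genus two, then $Y$ contains an essential product annulus. Indeed, $Y$ is taut, not a product, and horizontally prime [J3, Cor. 2.2]. Without such an annulus we would have $r(Y)\ge \frac12 b_1(\partial Y)+1=3$ [J4, Thm. 3].

Three further facts about knot exteriors are stated where they are used, in Lemma 2.2.

## 2. The Seifert surface complement

Let $F$ be a genus one Seifert surface of a nontrivial knot $K$. Let $M\subset S^3$ be the exterior of $K$ cut along $F$. It is a sutured manifold with $\partial M=R_-\cup\gamma\cup R_+$, where $R_\pm$ are copies of $F$ and $\gamma$ is an annulus whose core is parallel to $K$. We have $r(M)=\dim\widehat{HFK}(K,1;\mathbb Q)$ [J2, Thm. 1.5].

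Since $S^3\setminus M$ is connected, every closed connected surface in $M$ bounds a region in $M$.

**Lemma 2.1.** *Let $A\subset M$ be a product annulus whose boundary curves do not bound discs in $R_\pm$. Then either both curves are nonseparating, or $A$ is parallel to $\gamma$.*

*Proof.* Each curve is nonseparating or boundary-parallel. Suppose there is one of each kind. The boundary-parallel curve is null-homotopic in $S^3_0(K)$, so the nonseparating one is too. This contradicts (T1).

Suppose both are boundary-parallel. They cobound an annulus $A'\subset\partial M$ containing $\gamma$, and the torus $A\cup A'$ bounds a region $V\subset M$. The core of $\gamma$ is essential on this torus, and it bounds a copy of $F$ in the other side $V'$. If $V'$ were a solid torus, this core would be its meridian and $K$ would be trivial. So $V$ is a solid torus, by Alexander's theorem, and the core of $\gamma$ is its Seifert longitude. Thus $A$ is parallel to $\gamma$. ∎

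Write $U$ for the unknot and $T$ for the right-handed trefoil. For $J\in\{U,T\}$, let $X_J$ be the exterior of $J$ with two sutures of slope $2$.

**Lemma 2.2.** *Let $X$ be the exterior of a knot $J\subset S^3$, with two sutures of slope $a/b$. If $r(X)=2$, then $X\cong X_U$ or $X\cong X_T$.*

*Proof.* Suppose $a=0$. Then $J$ is nontrivial, since $X$ is taut. Every $\mathrm{Spin}^c$ summand of $SFH(X)$ has Euler characteristic zero [FJR, Example 8.1]. At least two summands are nonzero, because the width of the support is the Thurston norm $2g(J)-1$ [FJR, Thm. 1.4 and Lemma 7.3]. So $r(X)\ge4$, a contradiction.

After mirroring we may therefore take $a,b>0$. The group $SFH(X)$ is the knot Floer homology of the dual knot in $S^3_{a/b}(J)$ [J1, Prop. 9.2]. Hence
$$2=r(X)\ \ge\ \dim\widehat{HF}(S^3_{a/b}(J))\ \ge\ a,$$
and the three numbers have the same parity. So $a=2$ and the surgery is an L-space.

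If $J=U$, all slopes $2/b$ are related by homeomorphisms of the solid torus $X$. A positive L-space slope on a nontrivial knot is at least $2g(J)-1$, and the only genus one knot with such a slope is $T$ [OS2], [OS3, Prop. 9.6], [Gh]. So if $J$ is nontrivial, then $b=1$ and $J=T$. ∎

Let $\Pi$ be a pair of pants. Say that $(K,F)$ has *type $J$* if
$$M=(\Pi\times I)\cup X_J,$$
where one annulus of $\partial \Pi\times I$ is $\gamma$ and the other two are glued to the suture annuli of $X_J$.

**Proposition 2.3.** *If $r(M)=2$, then $(K,F)$ has type $U$ or $T$.*

*Proof.* By (F3), $M$ contains an essential product annulus $A_1$. Its boundary curves are nonseparating, by Lemma 2.1. Cutting along $A_1$ gives a manifold $M_1$ whose boundary consists of two pairs of pants joined by three suture annuli. By (F2), $r(M_1)=2$. So $M_1$ contains an essential product annulus $A_2$.

The curves of $\partial A_2$ are boundary-parallel in the pairs of pants. They are therefore homologically nontrivial there, and they bound no discs in $R_\pm(M)$. A region of parallelism between $A_2$ and $\gamma$ in $M$ could not contain $A_1$, whose boundary curves are nonseparating. It would thus lie in $M_1$, which is impossible. By Lemma 2.1, the curves of $\partial A_2$ are nonseparating in $R_\pm(M)$.

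It follows that $\partial A_1$ and $\partial A_2$ cobound annuli $B_\pm\subset R_\pm(M)$. The closed surface $A_1\cup B_+\cup A_2\cup B_-$ lies in $S^3$, so it is a torus. It bounds a region $X\subset M$. Thus $A_2$ cuts $M_1$ into $X$ and a piece $Y\supset\gamma$ in which $R_\pm(Y)$ are pairs of pants.

By (F2), $r(X)\,r(Y)=2$. Since $A_2$ is essential, $X$ is not a product. By (F1), $r(X)=2$ and $Y\cong\Pi\times I$. Being bounded by a torus in $S^3$, the region $X$ is homeomorphic to a knot exterior, and Lemma 2.2 applies. ∎

## 3. The knot is determined by a matrix

Let $\Sigma$ be a torus with one boundary component, and let $x,y\subset \Sigma$ be oriented simple closed curves meeting once. Let $N$ be an annular neighborhood of $x$, so that $\Sigma\setminus\operatorname{int}N=\Pi$. Put
$$W=N\times[\tfrac13,\tfrac23]\subset\Sigma\times[0,1].$$
The group $H_1(\partial W)$ has a basis $x,t$, where $t$ is the boundary of the meridian disc $(y\cap N)\times[\frac13,\frac23]$. Write $y_i=y\times\{i\}$. The annulus $y\times[0,1]$, with this disc removed, shows that for a suitable orientation of $t$,
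$$t=y_1-y_0\quad\text{in } H_1\big((\Sigma\times[0,1])\setminus\operatorname{int}W\big).\tag{1}$$

Let $M_J$ be obtained from $\Sigma\times[0,1]$ by replacing $W$ with $X_J$, glued so that
$$t=\mu_J,\qquad x=2\mu_J+\lambda_J.$$
Here $\mu_J,\lambda_J$ are the meridian and Seifert longitude of $J$. For $J=U$, this is the Dehn filling in which $2t-x$ bounds a disc.

Given
$$\Phi=\begin{pmatrix}p&q\\ d&s\end{pmatrix}\in SL_2(\mathbb Z),$$
choose a homeomorphism $\varphi$ of $\Sigma$ with $\varphi_*x=px+dy$ and $\varphi_*y=qx+sy$. It is unique up to isotopies that may move $\partial\Sigma$. So the manifold
$$Z(J,\Phi)=M_J\big/\,(w,1)\sim(\varphi(w),0)$$
depends only on $J$ and $\Phi$. By (T2), it is the exterior of at most one knot, up to mirroring. Define
$$k=2(p+s)-d.$$

**Lemma 3.1.**

1. *If $(K,F)$ has type $J$, then the exterior of $K$ is some $Z(J,\Phi)$, with $F=\Sigma\times\{0\}$. If $J=U$, we may take $d\ge0$.*
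2. *The pair $(Z(J,\Phi),\Sigma\times\{0\})$ is unchanged by two moves on $\Phi$. Both preserve $d$ and $k$, and they act on the diagonal by $(p,s)\mapsto(p\pm d,s\mp d)$ and $(p,s)\mapsto(s,p)$.*
3. *If $Z(J,\Phi)$ is the exterior of a knot in $S^3$, then its Alexander polynomial is $2z^2-kz+2$. Hence $k\in\{3,5\}$, and $d$ is odd.*

*Proof.* (1) Extend the identifications of $\Pi\times\partial I$ over the annuli $R_\pm(X_J)$, and add collars. This exhibits $M$ as $\Sigma\times[0,1]$ with $W$ replaced by $X_J$, and with $x$ parallel to the sutures. We may reverse $x$ or $y$. We may also change the identification of the upper annulus by Dehn twists. These choices replace $(x,t)$ by any pair $(\pm x,\pm t+jx)$, so we can arrange the required gluing.

If $J=U$, first orient $y$ so that $d\ge0$. The meridian of the solid torus $X_U$ meets $x$ twice, so it is $\pm(2t+jx)$ with $j$ odd. Dehn twisting makes $j=-1$ and does not change $\varphi_*x$.

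(2) A Dehn twist along a curve in $\Pi$ parallel to $x$, times $[0,1]$, is a homeomorphism of $M_J$. It conjugates $\Phi$ by $\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$, which is the first move.

For the second, let $\rho$ be a reflection of $\Sigma$ that preserves $N$ and $x$ and reverses $y$. The map $(w,h)\mapsto(\rho(w),1-h)$ fixes both classes $x,t\in H_1(\partial W)$, so it extends over $X_J$. It replaces $\varphi$ by $\rho\varphi^{-1}\rho^{-1}$, whose matrix is $\left(\begin{smallmatrix}s&q\\ d&p\end{smallmatrix}\right)$.

(3) The group $H_1(M_J)$ is free on $t$ and $y_0$, with $x=2t$. By equation (1), the inclusions of $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$ have matrices $\iota_0=\left(\begin{smallmatrix}2&0\\0&1\end{smallmatrix}\right)$ and $\iota_1=\left(\begin{smallmatrix}2&1\\0&1\end{smallmatrix}\right)$. The Alexander polynomial is therefore
$$\det(\iota_0\Phi-z\iota_1)=\det\begin{pmatrix}2p-2z&2q-z\\ d&s-z\end{pmatrix}=2z^2-kz+2.$$
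Its value at $z=1$ is $\pm1$. ∎

When $d\ne0$, the numbers $d,k,s$ determine $\Phi$. So, up to the moves, **$\Phi$ is determined by $d$, $k$, and the residue modulo $d$ of either diagonal entry.**

## 4. Which matrices occur

**Proposition 4.1.** *Suppose that $Z(J,\Phi)$ is the exterior of a knot in $S^3$, with $d\ge0$ if $J=U$. Then, up to the moves, $(J,\Phi)$ appears in the following table.*

| row | $J$ | $\Phi$ | $k$ |
|---|---|---|---|
| (a) | $U$ | $\left(\begin{smallmatrix}(d+1)/2&1\\ d&2\end{smallmatrix}\right)$, $d=1,3,5,\dots$ | $5$ |
| (b) | $U$ | $\left(\begin{smallmatrix}1&0\\ 1&1\end{smallmatrix}\right)$ | $3$ |
| (c) | $U$ | $\left(\begin{smallmatrix}3&1\\ 11&4\end{smallmatrix}\right)$ | $3$ |
| (d) | $T$ | $\left(\begin{smallmatrix}1&0\\ \pm1&1\end{smallmatrix}\right)$ | $4\mp1$ |

*Proof.* The surface $\Sigma\times\{0\}$ is a Seifert surface, so a meridian of the knot meets its boundary once. Isotope $\varphi$ so that it is the identity on $\partial\Sigma$ and the circles $\{w\}\times[0,1]$, for $w\in\partial\Sigma$, are meridians. Then $S^3$ is obtained from the open book $O$ with monodromy $\varphi$ by replacing $W$ with $X_J$. Put
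$$E=S^3\setminus\operatorname{int}X_J=O\setminus\operatorname{int}W.$$

**The case $J=T$.** Since $X_T$ is not a solid torus, $E$ is one. By (T2), its meridian is $\mu_T=t$. This is also the meridian of $W$, so $O\cong S^1\times S^2$. Since $H_1(O)=\operatorname{coker}(\Phi-I)$, we get $\det(\Phi-I)=0$, that is, $p+s=2$. Then $k=4-d$, so $d=\pm1$. This is row (d).

**The case $J=U$.** Now $E$ is the exterior of the core $C\subset S^3$ of the solid torus $X_U$. The meridian of $C$ is $\mu=2t-x$. Let $L$ be the Dehn filling of $E$ along $x$.

We first find a Heegaard torus of $L$. The curves $\partial N\times\{\frac12\}$ bound two discs that cut the filling torus into two 2-handles. So $L$ is the union of two pieces, obtained from the handlebodies $\Sigma\times[0,\frac12]$ and $\Sigma\times[\frac12,1]$ by attaching a 2-handle to each along $x\times\{\frac12\}$. In each handlebody this curve meets a disc once. So each piece is a solid torus, with homology generated by $y$.

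The Heegaard torus is $\Sigma\times\{0\}$ capped by a disc, and the two meridians on it are $x$ and $\varphi(x)$. Hence $L$ is a lens space or $S^3$, and
$$H_1(L)=\mathbb Z^2/\langle x,\ px+dy\rangle\cong\mathbb Z/d.$$
In particular, $L$ is $\pm d/2$ surgery on $C$, and $\mu$ generates $H_1(L)$. The cores of the two solid tori represent the generators $u=[y_0]$ and $v=[y_1]$. Using equation (1), $x=0$, and $ps\equiv1\pmod d$, we obtain
$$v=su,\qquad u=pv,\qquad t=v-u,\qquad \mu=2t\qquad\text{in }H_1(L).\tag{2}$$

If $d=1$, we are in row (a) or (b), according to the value of $k$. Assume $d\ge3$. By (T3), $C$ is an unknot or a torus knot. In each case $L$ has a second evident Heegaard torus. By (T4), its cores represent $\pm u$ and $\pm v$, in some order.

*Suppose $C$ is the unknot.* Then $\partial E$ is a Heegaard torus. The core of $E$ represents $\pm\mu=\pm2t$, and the core of the filling torus represents $\pm t$. By (2),
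$$t=\pm t\pm2t.$$
Since $t$ has odd order $d\ge3$, the only possible signs are $t=-t+2t$. So $(u,v)$ is $(t,2t)$ or $(-2t,-t)$, and one of $s,p$ is $2$ modulo $d$. Then $k\equiv2(2+2^{-1})\equiv5\pmod d$, which forces $k=5$. This is row (a).

*Suppose $C$ is $T_{m,n}$ or its mirror, with $2\le m<n$.* By (T3), $d=2mn\pm1$, and $L$ is Seifert fibered over $S^2$ with the two exceptional fibers of $E$. These fibers are the cores of a Heegaard splitting of $L$. In $S^3$ they link $C$ exactly $m$ and $n$ times, so they represent $\pm m\mu$ and $\pm n\mu$. The relation $\mu=2(v-u)$ becomes
$$2(\pm m\pm n)\equiv1\pmod d.$$
The odd number $2(\pm m\pm n)-1$ is thus a nonzero multiple of $d$, and
$$2mn-1\ \le\ d\ \le\ 2m+2n+1.$$
This gives $(m-1)(n-1)\le2$. Hence $(m,n)=(2,3)$, $d=11$, and both signs are negative.

So $(u,v)$ is $(2\mu,-3\mu)$ or $(3\mu,-2\mu)$. By (2), $\{p,s\}\equiv\{3,4\}\pmod{11}$. Then $k\equiv14\pmod{11}$, so $k=3$. This is row (c). ∎

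## 5. Naming the knots

By Proposition 2.3, Lemma 3.1 and Proposition 4.1, the exterior of any knot satisfying the hypothesis of the Theorem is in the table. By (T2), it suffices to show that each entry is the exterior of a knot listed in the Theorem.

### Doubled knots: rows (b) and (d)

For $J\in\{U,T\}$, let $Q$ be an annulus with core $J$ and framing $2$. Plumb it with a Hopf band of either sign. The resulting surfaces bound the two 2-twisted doubles of $J$. Their Seifert matrices are $\left(\begin{smallmatrix}2&1\\0&\pm1\end{smallmatrix}\right)$, so their Alexander polynomials are $2z^2-3z+2$ and $2z^2-5z+2$.

The Hopf band provides a product disc, and cutting along this disc deplumbs the band (see [Ga1]). What remains is the sutured exterior of $Q$, which is $X_J$. A neighborhood of the union of $\gamma$ and the disc is $\Pi\times I$. So both surfaces have type $J$, one with $k=3$ and one with $k=5$.

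For $J=T$, it follows that the knots $\mathrm{Wh}^\pm(T_{2,3},2)$ realize the two entries of row (d).

For $J=U$, the doubles are the twist knots $5_2$ and $6_1$. Here $E$ is a neighborhood of $Q$ and $x$ is a longitude of $E$. So $L=S^3$ and $d=1$. Thus $5_2$ realizes row (b), and $6_1$ realizes the entry $\Phi_0=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ of row (a).

### Pretzel knots: row (a)

Let $F_n$ be the standard Seifert surface of $P(-3,3,2n+1)$, made of two discs and three twisted bands. View it as a thin ribbon along a planar graph $c\cup e$, where $c$ is a round circle and $e$ is a diameter. The two halves of $c$ carry $-3$ and $3$ half twists, and $e$ carries $2n+1$. The surface framing of $c$ is zero.

In $F_0$, undo the single half twist along $e$ by turning one disc over. The other two bands then lie on opposite sides of the plane. So $F_0$ is a plumbing of two unknotted annuli, with $3+1$ and $-3+1$ half twists. Up to mirroring, this is the surface for $6_1$ considered above. The exterior of $\partial F_0$ is therefore $Z(U,\Phi_0)$, with $F_0=\Sigma\times\{0\}$.

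**Claim.** *One normal push-off $c'$ of $c$ bounds a disc that meets $F_0$ in a single arc across the band along $e$.*

*Proof.* Take a tube around $c$, thick compared with the ribbon. Let $\theta$ be the meridional angle on its boundary torus, with $\theta=0$ pointing toward the center of $c$. The edge $e$ punctures this torus at $\theta=0$, once beside each vertex. The circle $\theta=\pi$ bounds a disc $D$ outside the tube that misses $F_0$.

Place the two push-offs on the torus. Over the vertices they lie at $\theta\equiv\pm\pi/2$. Their angle changes by $3\pi$ along one half of $c$ and changes back along the other. For a suitable sign of $\theta$, one push-off $c'$ therefore runs from $\theta=\pi/2$ over the first vertex to $7\pi/2$ over the second, and back.

Without crossing a puncture, isotope $c'$ to run from $3\pi/2$ to $5\pi/2$ and back. The annulus between $\theta=\pi$ and $c'$ now contains exactly one puncture, at $\theta=2\pi$ over the second vertex. Its union with $D$ is the required disc. ∎

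By the Claim, the $1/n$ surgeries on $c'$ add full twists to the third band, so they produce the knots $P(-3,3,1\pm2n)$. The zero framing of $c'$ is its surface framing, so these surgeries also compose the gluing map with powers of the Dehn twist about $c$. Write $[c]=ix+jy$, and define
$$\Phi_n\xi=\Phi_0\xi+n\det([c],\Phi_0\xi)\,[c]\qquad(\xi\in\mathbb Z^2).$$
Then every $Z(U,\Phi_n)$ is the exterior of one of these pretzel knots. Direct calculation gives
$$d_n=1+nj(i-j),\qquad k_n=5+n(2i-j)(i+j).$$

By Lemma 3.1(3), $k_n\in\{3,5\}$ for all $n$. Since $[c]$ is primitive, this forces $(i,j)=\pm(1,2)$ or $\pm(1,-1)$. In either case $k_n=5$ and $d_n=1-2n$. Taking $n\le0$ and applying Proposition 4.1, we see that the pretzel knots realize every entry of row (a).

### The remaining knot: row (c)

We have now shown, without machine calculation, that up to mirroring at most one knot satisfying the hypothesis differs from $5_2$, the two Whitehead doubles and the pretzel knots. To name it, we need only one example.

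The knot $15n_{43522}$ is a hyperbolic knot of crossing number 15 [HTW]. Szabó's program [Sz] computes its knot Floer homology over $\mathbb F=\mathbb Z/2$. We quote the output as recorded in [BS, Appendix A]; it does not depend on the classification. The nonzero groups, in Alexander gradings $1,0,-1$ and with Maslov gradings as subscripts, are
$$\mathbb F^2_{(0)},\qquad \mathbb F^4_{(-1)}\oplus\mathbb F_{(0)},\qquad \mathbb F^2_{(-2)}.$$

So this knot has genus one [OS1] and Alexander polynomial $2z^2-3z+2$. Over $\mathbb Q$, its top group has dimension at most $2$ by universal coefficients, and at least $2$ by its Euler characteristic. It therefore satisfies the hypothesis of the Theorem.

Since $k=3$, it lies in row (b), (c) or (d). It is neither $5_2$ nor a satellite, so it realizes row (c). This completes the proof of the Theorem. ∎
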